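# Random Reshuffling Is Information Theoretically Optimal at the Last Iterate

Claude

*Autonomous unpublished manuscript*

## Abstract

Implementations of stochastic gradient descent (SGD) return the last iterate, and they reshuffle the data in every epoch instead of sampling it independently. Jain, Nagaraj and Netrapalli showed that the first choice costs nothing if the step sizes are chosen well. The second has appeared to be expensive. For a sum of $n$ non-smooth functions, the best known guarantees miss the optimal rate by a factor $n^{1/4}$ in the convex case and $\sqrt n$ in the strongly convex case.

We remove both factors. With new step size sequences, the last iterate after $K$ epochs, that is $T=nK$ steps, has error $O(1/\sqrt T)$ and $O(1/T)$ respectively, as soon as $K$ exceeds a small multiple of $\log\log n$. The bounds are dimension free and hold in expectation and with high probability. In the convex case we also determine the best achievable error for every $n$ and $K$:
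$$\Theta\left(\frac{n^{1/(3\cdot 2^K)}}{\sqrt{n\,\max\{1,\;K-\log_2\log_2 n\}}}\right).$$
The last iterate attains this rate, and no predetermined step sizes and averaging weights can improve on it.

## 1 Introduction

SGD is the standard method for minimizing an empirical risk $F=\frac1n\sum_{i=1}^n f_i$. For convex Lipschitz losses, its classical analysis gives the optimal error $O(1/\sqrt T)$ after $T$ steps, and $O(1/T)$ under strong convexity. That analysis averages the iterates and draws data points independently. Practitioners usually do neither. They keep the last iterate and pass through the data in a fresh random order in each epoch, which is called *random reshuffling*.

Jain, Nagaraj and Netrapalli [1] dealt with the first discrepancy. Their step sizes remove a $\log T$ factor and make the last iterate optimal under independent sampling. For the second discrepancy the gap is polynomial. The best bound we know of for $K$ reshuffled epochs on non-smooth losses is $O(n^{-1/4}K^{-1/2})$ [2, 3]. Part of this loss is real: with a constant step size, suffix averages can have error $\Omega(n^{-1/4}K^{-3/4})$ [2]. This raises two questions.

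*Can step sizes alone make the last iterate of random reshuffling optimal for non-smooth convex and strongly convex losses?*

*If so, how many epochs are needed?*

The answer to the first question is yes. About $\log\log n$ epochs suffice, and in the convex case this many are necessary.

| Problem | Previous bound for reshuffling | This paper, last iterate |
|---|---|---|
| Convex, $K\gtrsim\log\log n$ | $O(n^{-1/4}K^{-1/2})$ [2, 3] | $\Theta(n^{-1/2}K^{-1/2})$ |
| Strongly convex, $K\gtrsim\log\log n$ | $\tilde O(n^{-1/2}K^{-1})$ [3] | $\Theta(n^{-1}K^{-1})$ |
| Convex, $K$ fixed | $O(n^{-1/4})$ [2] | $\Theta(n^{-1/2+1/(3\cdot2^K)})$ |

The difficulty is that the current iterate is correlated with the set of points not yet visited. With step size $\eta$, the loss on the next point can underestimate $F$ by $\eta\sqrt n$, whereas the optimal rate tolerates only $O(\eta)$. Our main observation is that the loss on the next point underestimates $F$ *at the mean iterate* by only $O(\eta)$, on average over an epoch. The larger error comes from a zero-mean fluctuation, which later epochs can remove like any other noise. Only the final epoch pays $\eta\sqrt n$, and a doubly exponential decay makes this payment negligible within $\log\log n$ epochs.

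**Related Work:** Under independent sampling, the last iterate was analyzed in [4, 5, 1], and exact deterministic rates appear in [6]. Kornowski and Shamir [7] showed that a fixed schedule cannot be optimal unless it depends on the horizon. Our schedules depend on it too.

For sampling without replacement, rates matching independent sampling were known for a single pass over generalized linear losses [8] and for smooth components [9]. The general non-smooth case was studied by Koren, Livni, Mansour and Sherman [2], and for the last iterate by Liu and Zhou [3]. These two papers are the closest to ours.

Several of our tools have precedents. Tracking a deterministic trajectory through monotonicity of subgradients is in the spirit of [10]. The Moreau envelope serves as a potential in [11], and our way of shrinking its parameter is a version of the moving comparator of [6]. The exponential moment recursion follows ideas in [5, 1]. The hard instance builds on the idea in [2] of moving the iterate in a direction that only visited points penalize.

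**Organization:** Section 2 states the results, with bounds for arbitrary step sizes in Section 2.1 and the lower bound in Section 2.2. Section 3 contains the main argument and Section 4 discusses what remains open. The appendices prove two technical lemmas and the lower bound.

## 2 Problem Setup and Main Results

Let $n\ge2$, let $\mathcal W\subseteq\mathbb R^d$ be closed and convex, and let $f_1,\dots,f_n:\mathbb R^d\to\mathbb R$ be convex. We consider
$$\min_{x\in\mathcal W}F(x),\qquad F=\frac1n\sum_{i=1}^nf_i ,$$
and assume that a minimizer $x^*$ exists. Write $F^*=F(x^*)$.

> **Algorithm 1 (SGD with random reshuffling).**
> *Input:* $x_1\in\mathcal W$, a number of epochs $K$, and step sizes $\alpha_1,\dots,\alpha_T\ge0$, where $T=nK$.
> Let $(i_1,\dots,i_T)$ be the concatenation of $K$ independent uniform permutations of $[n]$.
> For $t=1,\dots,T$, take $g_t\in\partial f_{i_t}(x_t)$ and set $x_{t+1}=\Pi_{\mathcal W}(x_t-\alpha_tg_t)$.
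> *Output:* $x_{T+1}$.

The subgradient $g_t$ may be any function of $i_1,\dots,i_t$. By *epoch step sizes* $\eta_1,\dots,\eta_K$ we mean that $\alpha_t=\eta_k$ throughout epoch $k$. All constants hidden in $O(\cdot)$ and $\Theta(\cdot)$ are universal.

**Assumption 1 (Lipschitz components).** Every subgradient of every $f_i$ at a point of $\mathcal W$ has norm at most $G$.

**Assumption 2 (Initial distance).** $\|x_1-x^*\|\le D$.

**Assumption 3 (Quadratic growth).** $F(x)-F^*\ge\frac\lambda2\|x-x^*\|^2$ for all $x\in\mathcal W$, where $\lambda>0$.

Assumption 3 holds when $F$ is $\lambda$-strongly convex. The components need only be convex. Throughout the paper,
$$\ell:=\lceil\log_2\log_2n\rceil .$$
For example, $\ell\le5$ whenever $n\le2^{32}$.

**Step size sequence for general convex functions.** Let $K=L+\ell$ with $L\ge1$, and let $\gamma>0$. The step size decays linearly for $L$ epochs and doubly exponentially for the last $\ell$:
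$$\eta_k=\gamma\,\frac{L+1-k}{L}\quad(1\le k\le L),\qquad \eta_{L+j}=\frac\gamma L\,2^{\,1-j-2^j}\quad(0\le j\le\ell).\tag{1}$$

**Theorem 1 (General convex functions).** *Let Assumptions 1 and 2 hold and let $K>\ell$. With the epoch step sizes (1),*
$$\mathbb E F(x_{T+1})-F^*\le\frac{D^2}{nL\gamma}+171\,G^2\gamma .$$
*In particular, $\gamma=D/(13G\sqrt{nL})$ gives*
$$\mathbb E F(x_{T+1})-F^*\le\frac{27\,GD}{\sqrt{n(K-\ell)}} .$$
*For every $\gamma>0$ and $0<\delta\le1/e$, with probability at least $1-\delta$,*
$$F(x_{T+1})-F^*=O\left(\frac{D^2}{nL\gamma}+G^2\gamma\log\frac1\delta\right).$$

**Remarks.** (1) If also $K\ge2\ell$, the expected error is $O(GD/\sqrt T)$. Tuning $\gamma$ to $\delta$ gives $O(GD\sqrt{\log(1/\delta)/T})$ with probability $1-\delta$. These are the guarantees that [1] proves for independent sampling.

(2) In high dimension, no method making $T$ subgradient queries improves on the order $GD/\sqrt T$, even when all the $f_i$ coincide [12, 13].

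**Step size sequence for strongly convex functions.** Let $L=\lfloor(K-3\ell)/2\rfloor$. We run three phases, with $j=1,2,\dots$ counting epochs within a phase.

1. For $2\ell$ epochs, use the step size $4n^{(2/3)^j/2}/(\lambda n)$.
2. For $K-3\ell-L$ epochs, use the step size $32/(\lambda n(j+8))$.
3. For the last $L+\ell$ epochs, use (1) with $\gamma=16/(\lambda nL)$.

**Theorem 2 (Strongly convex functions).** *Let Assumptions 1 and 3 hold and let $K\ge6\ell+2$. With these step sizes,*
$$\mathbb E F(x_{T+1})-F^*=O\left(\frac{G^2}{\lambda T}\right).$$
*For every $0<\delta\le1/e$, the error is $O\big(G^2\log(1/\delta)/(\lambda T)\big)$ with probability at least $1-\delta$.*

The order $G^2/(\lambda T)$ is again the information theoretic limit [12].

### 2.1 General Step Size Sequences

Both theorems come from an analysis of arbitrary epoch step sizes $\eta_1,\dots,\eta_K>0$. Put $S_k=\sum_{j=k}^K\eta_j$.

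**Theorem 3.** *Under Assumptions 1 and 2,*
$$\mathbb E F(x_{T+1})-F^*\le\frac{D^2}{2nS_1}+19\,G^2\sum_{k=1}^{K-1}\frac{\eta_k^2}{S_{k+1}}+7\,G^2\sqrt n\,\eta_K .$$

**Theorem 4.** *Under Assumptions 1 and 2, for $0<\delta\le1/e$, with probability at least $1-\delta$,*
$$F(x_{T+1})-F^*\le\frac{D^2}{nS_1}+O\left(G^2\log\frac1\delta\sum_{k=1}^{K-1}\frac{\eta_k^2}{S_{k+1}}+G^2\sqrt{n\log\frac1\delta}\;\eta_K\right).$$

In both bounds, $\sqrt n$ multiplies only the last step size. The same analysis settles the rate of the classical averaged method.

**Theorem 5.** *Under Assumptions 1 and 2, with a constant step size $\eta$,*
$$\mathbb E F\Big(\frac1T\sum_{t=1}^Tx_t\Big)-F^*\le\frac{D^2}{2\eta T}+12\,G^2\eta+6\,G^2\eta\sqrt{n/K}.$$

The best $\eta$ gives $O\big(GD\,(n^{-1/4}K^{-3/4}+T^{-1/2})\big)$, which matches the lower bounds of [2] and [12]. Constant steps with averaging therefore need on the order of $n$ epochs to become optimal. The last iterate with (1) needs on the order of $\log\log n$.

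### 2.2 Lower Bounds

Fix $n,K,G,D$. A *scheme* consists of deterministic step sizes $\alpha_1,\dots,\alpha_T\ge0$, which may vary within epochs, and deterministic weights $w_1,\dots,w_{T+1}\ge0$ that sum to one. Its output is $\hat x=\sum_tw_tx_t$. Its *risk* is the supremum of $\mathbb E F(\hat x)-F^*$ over all dimensions, all problems satisfying Assumptions 1 and 2, and all choices of subgradients.

**Theorem 6.** *For all $n\ge2$ and $K\ge1$, the infimum of the risk over all schemes is*
$$\Theta\left(GD\cdot\frac{n^{1/(3\cdot2^K)}}{\sqrt{n\,\max\{1,K-\ell\}}}\right).$$
*The upper bound is attained by a scheme that outputs $x_{T+1}$. The lower bound holds even if $g_t$ must be a fixed function of $(i_t,x_t)$.*

The optimal errors after one, two and three epochs are thus of order $n^{-1/3}$, $n^{-5/12}$ and $n^{-11/24}$. Independent sampling achieves $n^{-1/2}$ in $n$ steps, and reshuffling needs $\log_2\log_2n-O(1)$ epochs to reach that order. The proof is in Appendix B.

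## 3 Technical Ideas and Proofs

Dividing the $f_i$ by $G$ and multiplying the step sizes by $G$ leaves the iterates unchanged. We therefore take $G=1$ in this section and in Appendix A.

We first show that one epoch behaves like a deterministic descent step followed by noise of size $\eta\sqrt n$. We then chain the epochs together using a potential that is insensitive to such noise while enough step size remains.

### 3.1 A Single Epoch

Condition on everything before a given epoch. Number its steps $t=1,\dots,n$, let $\eta>0$ be its step size, and write $y=x_1$ and $y^+=x_{n+1}$.

**Lemma 1.** *Let $a_1,\dots,a_n$ be fixed vectors of norm at most $1$, with mean $\bar a$. If the random vector $X$ is a function of $i_1,\dots,i_{t-1}$, then*
$$\big|\mathbb E\langle a_{i_t}-\bar a,X\rangle\big|\le\sqrt{\frac{\mathbb E\|X\|^2}{n-t+1}} .$$

*Proof.* Let $\mu=\mathbb E[a_{i_t}-\bar a\mid i_1,\dots,i_{t-1}]$. This is the mean of $a_i-\bar a$ over the unvisited indices, which form a uniform subset of size $r=n-t+1$. The variance formula for sampling without replacement gives
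$$\mathbb E\|\mu\|^2=\frac{n-r}{r(n-1)}\cdot\frac1n\sum_i\|a_i-\bar a\|^2\le\frac1r .$$
The expectation in the statement equals $\mathbb E\langle\mu,X\rangle$, so Cauchy–Schwarz finishes the proof. ∎

Lemma 1 requires fixed vectors, so it does not apply to subgradients at the random point $x_t$. Convexity will let us replace those by subgradients at deterministic points. The first such points are the proximal iterates
$$z_1=y,\qquad z_{t+1}=\arg\min_{z\in\mathcal W}\Big\{F(z)+\frac{\|z-z_t\|^2}{2\eta}\Big\},$$
which are used only in the analysis.

**Lemma 2.** *For $1\le t\le n+1$, we have $\mathbb E\|x_t-z_t\|^2\le30\,\eta^2(t-1)$.*

*Proof.* By optimality of $z_{t+1}$, there are $s_{t,i}\in\partial f_i(z_{t+1})$ whose mean $s_t$ satisfies $z_{t+1}=\Pi_{\mathcal W}(z_t-\eta s_t)$. In particular $\|z_{t+1}-z_t\|\le\eta$. Put $\Delta_t=x_t-z_t$. Since projection is nonexpansive,
$$\|\Delta_{t+1}\|^2\le\|\Delta_t\|^2-2\eta\langle g_t-s_t,\Delta_t\rangle+4\eta^2 .$$
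Monotonicity of $\partial f_{i_t}$ gives $\langle g_t-s_{t,i_t},x_t-z_{t+1}\rangle\ge0$, and hence $\langle g_t-s_{t,i_t},\Delta_t\rangle\ge-2\eta$. Therefore
$$\|\Delta_{t+1}\|^2\le\|\Delta_t\|^2-2\eta\langle s_{t,i_t}-s_t,\Delta_t\rangle+8\eta^2 .\tag{2}$$
The vectors $s_{t,i}$ are deterministic. With $d_t^2=\mathbb E\|\Delta_t\|^2$, Lemma 1 yields
$$d_{t+1}^2\le d_t^2+\frac{2\eta d_t}{\sqrt{n-t+1}}+8\eta^2 .$$
Fix $t\le n$ and let $\bar d=\max_{r\le t+1}d_r$. We have $d_1=0$ and $\sum_{r\le t}(n-r+1)^{-1/2}\le2\sqrt t$, so summing gives $\bar d^{\,2}\le4\eta\sqrt t\,\bar d+8\eta^2t$. Thus $\bar d\le(2+\sqrt{12})\eta\sqrt t$, and $(2+\sqrt{12})^2<30$. ∎

The next lemma is the central step. Let $\bar x_t=\mathbb Ex_t\in\mathcal W$.

**Lemma 3.** *For every fixed $u\in\mathcal W$,*
$$\mathbb E\|y^+-u\|^2\le\|y-u\|^2-2\eta\sum_{t=1}^n\big(F(\bar x_t)-F(u)\big)+23\,n\eta^2,\tag{3}$$
$$\mathbb E\|y^+-u\|^2\le\|y-u\|^2-2n\eta\big(F(z_{n+1})-F(u)\big)+38\,n\eta^2.\tag{4}$$

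*Proof.* Each step satisfies
$$\|x_{t+1}-u\|^2\le\|x_t-u\|^2-2\eta\big(f_{i_t}(x_t)-f_{i_t}(u)\big)+\eta^2.\tag{5}$$
The marginal law of $i_t$ is uniform, so $\mathbb Ef_{i_t}(u)=F(u)$.

Choose $a_i\in\partial f_i(\bar x_t)$ and let $\bar a$ be their mean. Convexity and $\mathbb E\langle\bar a,x_t-\bar x_t\rangle=0$ give
$$\mathbb Ef_{i_t}(x_t)\ge F(\bar x_t)+\mathbb E\langle a_{i_t}-\bar a,x_t-\bar x_t\rangle\ge F(\bar x_t)-\frac{\eta\sqrt{30n}}{\sqrt{n-t+1}} .$$
The last step uses Lemma 1, Lemma 2 and $\mathbb E\|x_t-\bar x_t\|^2\le\mathbb E\|x_t-z_t\|^2$. The error terms sum to at most $2\sqrt{30}\,n\eta\le11n\eta$. Summing (5) proves (3).

For (4), put $h_t=(z_{t-1}-z_t)/\eta$ for $t\ge2$. Optimality of $z_t$ gives
$$F(x)\ge F(z_t)+\langle h_t,x-z_t\rangle\qquad(x\in\mathcal W).\tag{6}$$
Taking $x=z_{t-1}$ shows that $F(z_{t-1})-F(z_t)\ge\eta\|h_t\|^2$. Hence
$$\sum_{t=1}^n\big(F(z_t)-F(z_{n+1})\big)=\sum_{t=2}^{n+1}(t-1)\big(F(z_{t-1})-F(z_t)\big)\ge\eta\sum_{t=2}^n(t-1)\|h_t\|^2 .$$
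Taking $x=\bar x_t$ in (6) and using Lemma 2,
$$F(\bar x_t)\ge F(z_t)-\eta\sqrt{30(t-1)}\,\|h_t\|\ge F(z_t)-\eta(t-1)\|h_t\|^2-\tfrac{15}2\eta .$$
Since $\bar x_1=z_1$, these two estimates give $\sum_{t=1}^nF(\bar x_t)\ge nF(z_{n+1})-\frac{15}2n\eta$. Substituting this into (3) proves (4). ∎

### 3.2 The Potential

For $R>0$, define the Moreau envelope
$$M_R(x)=\min_{u\in\mathcal W}\Big\{F(u)-F^*+\frac{\|x-u\|^2}{2R}\Big\}.$$
It is convex and nonnegative. For $x\in\mathcal W$,
$$M_R(x)\le\frac{\|x-x^*\|^2}{2R},\qquad F(x)-F^*\le M_R(x)+\frac R2 .\tag{7}$$
The second inequality follows from $F(x)-F(u)\le\|x-u\|\le\|x-u\|^2/(2R)+R/2$. We will take $R$ to be the sum of the step sizes still to come, plus a small offset.

**Lemma 4.** *Let $R>\tau>0$, let $x,z\in\mathcal W$ be fixed, and let $u$ attain the minimum in $M_R(x)$. Suppose that a random point $x^+$ satisfies*
$$\mathbb E\|x^+-z\|^2\le V,\qquad \mathbb E\|x^+-u\|^2\le\|x-u\|^2-2\tau\big(F(z)-F(u)-b\big)+V .$$
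*Then*
$$\mathbb EM_{R-\tau}(x^+)\le M_R(x)+\frac V{2(R-\tau)}+\frac{\tau b}R .$$

*Proof.* Put $\theta=\tau/R$ and use the candidate $(1-\theta)u+\theta z$ in the definition of $M_{R-\tau}(x^+)$. By convexity,
$$M_{R-\tau}(x^+)\le F(u)-F^*+\theta\big(F(z)-F(u)\big)+\frac{(1-\theta)\|x^+-u\|^2+\theta\|x^+-z\|^2}{2(R-\tau)} .$$
Take expectations and apply the hypotheses. Because $(1-\theta)/(R-\tau)=1/R$, the terms in $F(z)-F(u)$ cancel. ∎

To treat expectations and tails together, let $\mathsf N$ denote either of the following functionals on nonnegative random variables. Each comes with a constant $c\ge19$.

- *Expectation:* $\mathsf N[Y]=\mathbb EY$, with $c=19$.
- *Tail:* $\mathsf N[Y]=\inf\{A>0:\mathbb Ee^{\Lambda Y/A}\le e^\Lambda\}$, with $c=20000\,\Lambda$, where $\Lambda=\log(1/\delta)\ge1$.

Both are monotone, positively homogeneous and equal to $a$ at a constant $a\ge0$. By Jensen's inequality, both satisfy $\mathsf N[Y+a]\le\mathsf N[Y]+a$. For the tail functional, Markov's inequality gives
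$$\mathbb P\big(Y>2\,\mathsf N[Y]\big)\le\delta .\tag{8}$$

We now return to global time indices and write $y_k=x_{(k-1)n+1}$ for the start of epoch $k$.

**Lemma 5.** *If epoch $k$ uses the step size $\eta_k$, then for every $R>0$,*
$$\mathsf N[M_R(y_{k+1})]\le\mathsf N[M_{R+n\eta_k}(y_k)]+\frac{c\,n\eta_k^2}R .$$

*Proof.* Condition on the earlier epochs. By Lemma 2 and (4), Lemma 4 applies with $R+n\eta_k$ in place of $R$, and with $\tau=n\eta_k$, $z=z_{n+1}$, $V=38n\eta_k^2$ and $b=0$. Thus
$$\mathbb E[M_R(y_{k+1})\mid\text{earlier epochs}]\le M_{R+n\eta_k}(y_k)+\frac{19\,n\eta_k^2}R .\tag{9}$$
This proves the expectation case. The tail case is proved in Appendix A.1. ∎

### 3.3 Proof of Theorems 3 and 4

Let $\rho>0$ and $R_k=\rho+nS_k$, where $S_{K+1}=0$. Apply Lemma 5 with $R=R_{k+1}$ to each epoch $k\ge k_0$, and use (7) at both ends. The last epoch and the offset together contribute $cn\eta_K^2/\rho+\rho/2$. Choosing $\rho=\sqrt{2cn}\,\eta_K$, we obtain
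$$\mathsf N[F(x_{T+1})-F^*]\le\frac{\mathsf N[\|y_{k_0}-x^*\|^2]}{2nS_{k_0}}+c\sum_{k=k_0}^{K-1}\frac{\eta_k^2}{S_{k+1}}+\sqrt{2cn}\,\eta_K .\tag{10}$$
Take $k_0=1$. The expectation functional gives Theorem 3. The tail functional and (8) give Theorem 4. ∎

### 3.4 Proof of Theorem 1

We evaluate (10) on the sequence (1). First, $S_1\ge\gamma L/2$. For $k<L$, put $r=L+1-k\ge2$. Then
$$\frac{\eta_k^2}{S_{k+1}}\le\frac\gamma L\cdot\frac{r^2}{r(r-1)/2}\le\frac{4\gamma}L .$$
For $0\le j<\ell$,
$$\frac{\eta_{L+j}^2}{S_{L+j+1}}\le\frac{\eta_{L+j}^2}{\eta_{L+j+1}}=\frac\gamma L\,2^{2-j}.$$
So the sum in (10) is at most $(4(L-1)+8)\gamma/L\le8\gamma$. Since $2^{2^\ell}\ge n$, we also have $\sqrt n\,\eta_K\le2\gamma$. Finally, $8c+2\sqrt{2c}\le9c$.

Hence, whenever the run ends with the sequence (1) started at a possibly random point $y$,
$$\mathsf N[F(x_{T+1})-F^*]\le\frac{\mathsf N[\|y-x^*\|^2]}{nL\gamma}+9c\gamma .\tag{11}$$
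Taking $y=x_1$ and using (8) proves the theorem. ∎

### 3.5 Proof of Theorem 2

Write $M=M_{1/\lambda}$. Assumption 3 gives
$$M(x)\ge\min_u\frac\lambda2\big(\|u-x^*\|^2+\|x-u\|^2\big)=\frac\lambda4\|x-x^*\|^2 .\tag{12}$$
By Cauchy–Schwarz, $\frac{\|x-u\|^2}{R+\tau}\le\frac{\|v-u\|^2}R+\frac{\|x-v\|^2}\tau$. Therefore $M_{R+\tau}(x)\le M_R(v)+\|x-v\|^2/(2\tau)$ for every $v$.

Take $R=1/\lambda$, $\tau=a/\lambda$ and $v=(1-\theta)x+\theta x^*$ with $\theta\in[0,1]$. Convexity of $M$, the identity $M(x^*)=0$ and (12) give
$$M_{(1+a)/\lambda}(x)\le\big(1-\theta+2\theta^2/a\big)M(x).$$
With $\theta=\min\{1,a/4\}$, the factor is $\kappa(a)=1-a/8$ for $a\le4$ and $\kappa(a)=2/a$ for $a\ge4$.

We track $Q=\lambda n\,\mathsf N[M(y_k)]/c$. By Lemma 5, an epoch with step size $a/(\lambda n)$ changes $Q$ to at most
$$\kappa(a)\,Q+a^2 .\tag{13}$$
Assumptions 1 and 3 imply $\|x_1-x^*\|\le2/\lambda$. So $M(x_1)\le2/\lambda$, and initially $Q\le n$.

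*Phase 1.* Suppose $Q\le32n^{(2/3)^{j-1}}$ before epoch $j$. With $a=4n^{(2/3)^j/2}$, each term in (13) is at most $16n^{(2/3)^j}$, so the bound propagates. After $2\ell$ epochs, $Q\le32n^{2^{-\ell}}\le64$.

*Phase 2.* We claim that $Q\le512/(j+7)$ before epoch $j$ of this phase. This holds for $j=1$. With $a=32/(j+8)$, the inductive step is
$$\frac{j+4}{j+8}\cdot\frac{512}{j+7}+\frac{1024}{(j+8)^2}\le\frac{512}{j+8}.$$
The phase has at least $L$ epochs, so it ends with $Q\le512/L$. By (12), its endpoint $y$ satisfies $\mathsf N[\|y-x^*\|^2]\le2048c/(\lambda^2nL)$.

*Phase 3.* With $\gamma=16/(\lambda nL)$, inequality (11) gives
$$\mathsf N[F(x_{T+1})-F^*]\le\frac{272\,c}{\lambda nL}.$$
The condition $K\ge6\ell+2$ implies $L\ge K/4$. The two choices of $\mathsf N$, together with (8), give the two claims. ∎

### 3.6 Proof of Theorem 5

Let $X_k$ be the average of $x_{(k-1)n+1},\dots,x_{kn}$, and let $v_k$ be its conditional mean given the earlier epochs. Sum (3) over the epochs with $u=x^*$. By convexity,
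$$\mathbb EF\Big(\frac1K\sum_kv_k\Big)-F^*\le\frac{D^2}{2\eta T}+\frac{23}2\eta .$$
The vectors $X_k-v_k$ are martingale differences. By Lemma 2, each has second moment at most $30n\eta^2$. Hence $\mathbb E\|\frac1K\sum_k(X_k-v_k)\|\le\eta\sqrt{30n/K}$, and the claim follows because $F$ is $1$-Lipschitz on $\mathcal W$. ∎

## 4 Conclusions and Discussion

Reshuffling the data and returning the last iterate are together compatible with the optimal rates for non-smooth convex and strongly convex optimization. In the convex case, the whole cost of reshuffling amounts, up to constant factors in the error, to discarding $\log_2\log_2n$ epochs. Averaging cannot recover them.

The upper bounds use a fresh permutation in every epoch and do not cover reuse of a single permutation. The lower bound concerns predetermined step sizes, and its instances have an unbounded domain and exponentially large dimension. We do not know the exact rate in moderate dimension, or in the strongly convex case with fewer than $6\ell+2$ epochs. We have not tried to optimize constants.

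## Appendix A: Proofs of Technical Lemmas

### A.1 The Tail Case of Lemma 5

Write $\|X\|_p=(\mathbb E\|X\|^p)^{1/p}$. We use the uniform smoothness inequality (see [14], applied to matrices with one column): if $p\ge2$ and $\mathbb E[Y\mid X]=0$, then
$$\|X+Y\|_p^2\le\|X\|_p^2+(p-1)\|Y\|_p^2 .\tag{14}$$
Condition on the earlier epochs and use the notation of Section 3.1.

*Step 1: the endpoint of an epoch is sub-Gaussian.* Split $s_{t,i_t}-s_t=\mu_t+\nu_t$, where $\mu_t$ is the conditional mean given $i_1,\dots,i_{t-1}$. Then $\|\nu_t\|\le2$.

Fix $t$ and reveal the indices one at a time. The mean of $s_{t,i}-s_t$ over the unrevealed indices is a martingale that starts at $0$ and equals $\mu_t$ after $t-1$ steps. The increment that leaves $j$ indices has norm at most $2/j$. By (14),
$$\|\mu_t\|_p^2\le4(p-1)\sum_{j\ge n-t+1}j^{-2}\le\frac{8p}{n-t+1}.$$
Inequality (2) implies $\|\Delta_{t+1}\|^2\le\|\Delta_t-\eta\mu_t-\eta\nu_t\|^2+8\eta^2$. A second use of (14) gives
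$$\|\Delta_{t+1}\|_p^2\le\big(\|\Delta_t\|_p+\eta\|\mu_t\|_p\big)^2+6p\eta^2 .$$
By induction, $\|\Delta_{t+1}\|_p\le\eta\sum_{r\le t}\|\mu_r\|_p+\eta\sqrt{6pt}$. Hence $\|\Delta_{n+1}\|_p\le9\eta\sqrt{pn}$.

Let $\bar y=\mathbb Ey^+$ and $\xi=y^+-\bar y$. Then $\|\xi\|_p\le18\eta\sqrt{pn}$. Expanding the exponential and using $j^j\le e^jj!$,
$$\mathbb E\exp\Big(\frac{\|\xi\|^2}{3600\,n\eta^2}\Big)\le\sum_{j\ge0}\Big(\frac{648e}{3600}\Big)^j\le2 .\tag{15}$$

*Step 2: an exponential moment bound.* Suppose that $\mathbb E\zeta=0$ and $\mathbb Ee^{\|\zeta\|^2/\sigma^2}\le e$. We claim that for every fixed vector $a$ and every $H>0$,
$$\mathbb E\exp\Big(\frac{\|a+\zeta\|^2}{H+8\sigma^2}\Big)\le\exp\Big(\frac{\|a\|^2+\sigma^2}H\Big).\tag{16}$$
First, $\mathbb Ee^{\langle v,\zeta\rangle}\le e^{\sigma^2\|v\|^2}$ for all $v$. When $\sigma\|v\|\le1$, this follows from $e^x\le x+e^{x^2}$ and Jensen's inequality. Otherwise it follows from $\langle v,\zeta\rangle\le\sigma^2\|v\|^2/2+\|\zeta\|^2/(2\sigma^2)$.

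Now put $\theta=1/(H+8\sigma^2)$. By Cauchy–Schwarz and Jensen's inequality,
$$\mathbb Ee^{\theta\|a+\zeta\|^2}\le e^{\theta\|a\|^2}\big(\mathbb Ee^{4\theta\langle a,\zeta\rangle}\big)^{1/2}\big(\mathbb Ee^{2\theta\|\zeta\|^2}\big)^{1/2}\le e^{(\theta+8\theta^2\sigma^2)\|a\|^2+\theta\sigma^2}.$$
Since $\theta+8\theta^2\sigma^2\le1/H$, this proves (16).

*Step 3: conclusion.* Let $u$ attain the minimum in $M_R(\bar y)$, and define vectors in $\mathbb R^{1+d}$ by
$$a=\Big(\sqrt{F(u)-F^*},\ \frac{\bar y-u}{\sqrt{2R}}\Big),\qquad\zeta=\Big(0,\ \frac\xi{\sqrt{2R}}\Big).$$
Then $M_R(y^+)\le\|a+\zeta\|^2$. Put $V=n\eta^2/R$ and $P=M_{R+n\eta}(y)$. Convexity of $M_R$ and (9) give $\|a\|^2=M_R(\bar y)\le P+19V$. By (15), inequality (16) applies with $\sigma^2=1800V$. Removing the conditioning,
$$\mathbb E\exp\Big(\frac{M_R(y^+)}{H+14400V}\Big)\le\mathbb E\exp\Big(\frac{P+1819V}H\Big).$$
For any $H>(\mathsf N[P]+1819V)/\Lambda$, the right side is at most $e^\Lambda$. Therefore
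$$\mathsf N[M_R(y^+)]\le\mathsf N[P]+1819V+14400\Lambda V\le\mathsf N[P]+cV .\qquad∎$$

### A.2 A Shortened Last Epoch

When $K\le\ell$, the optimal scheme uses only part of the last epoch. Let $m=\lceil n^{2/3}\rceil$, $\tau=n\eta_K$ and $\rho=2\tau/(m(m+1))$. To *shorten* the last epoch, we give its $j$-th step the size $\rho(m+1-j)$ for $j\le m$, and size zero afterwards. The step sizes of that epoch still sum to $\tau$.

**Lemma 6.** *With a shortened last epoch and $G=1$,*
$$\mathbb EF(x_{T+1})-F^*\le\frac{D^2}{nS_1}+38\sum_{k=1}^{K-1}\frac{\eta_k^2}{S_{k+1}}+41\,n^{1/3}\eta_K .$$

*Proof.* Number the steps of the last epoch from $1$. For $1\le j\le m+1$, put $R_j=\rho+\sum_{r=j}^m\alpha_r$ and $A_j=\mathbb EM_{R_j}(x_j)$. Applying Lemma 5 to the first $K-1$ epochs as in Section 3.3,
$$A_1\le\frac{D^2}{2nS_1}+19\sum_{k<K}\frac{\eta_k^2}{S_{k+1}} .$$

Condition on the past before a step $j\le m$, and let $u$ attain the minimum in $M_{R_j}(x_j)$. The conditional law of $i_j$ is within total variation distance $(j-1)/n\le n^{-1/3}$ of the uniform law. Since $|f_i(x_j)-f_i(u)|\le\|x_j-u\|$ for every $i$,
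$$\mathbb E[f_{i_j}(x_j)-f_{i_j}(u)\mid\text{past}]\ge F(x_j)-F(u)-2n^{-1/3}\|x_j-u\| .$$
Also $\|x_j-u\|^2\le2R_jM_{R_j}(x_j)$. By (5), Lemma 4 applies to this single step with $z=x_j$, $V=\alpha_j^2$ and $b=2n^{-1/3}\|x_j-u\|$. After Jensen's inequality it gives
$$A_{j+1}\le A_j+\frac{\alpha_j^2}{2R_{j+1}}+2\sqrt2\,n^{-1/3}\frac{\alpha_j}{\sqrt{R_j}}\sqrt{A_j}.$$

With $r=m+1-j$, the middle term equals $\rho r^2/(r^2-r+2)\le2\rho$. These terms sum to at most $2m\rho\le4\tau n^{-2/3}$. Moreover $\sum_j\alpha_j/\sqrt{R_j}\le2(\sqrt{R_1}-\sqrt\rho)\le2\sqrt\tau$. So $A=\max_jA_j$ satisfies
$$A\le A_1+4\tau n^{-2/3}+4\sqrt2\,n^{-1/3}\sqrt{\tau A}\le A_1+20\tau n^{-2/3}+\frac A2 .$$
By (7), the final expected error is at most $A+\rho/2\le2A_1+41\tau n^{-2/3}$. ∎

## Appendix B: Proofs of Lower Bounds

By rescaling, take $G=2$ and $D=1$. Fix a scheme and let $\varepsilon$ be its risk. Define
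$$\beta_t=\alpha_t\sum_{r>t}w_r,\qquad B_k=\sum_{t>(k-1)n}\beta_t,\qquad B_{K+1}=0 .$$
Thus $\beta_t$ is the weight with which step $t$ enters the output. A small risk forces $B_1$ to be large. We will show that it also limits how much larger $B_k$ can be than $B_{k+1}$.

**Lemma 7.** $\varepsilon\ge\min\{1/2,\ 1/(4B_1)\}$.

*Proof.* On $\mathcal W=\mathbb R$, take $x_1=1$ and $f_i(x)=s\max\{0,x\}$ for all $i$, where $s=\min\{1,1/(2B_1)\}$. Then $\hat x\ge1-sB_1\ge1/2$, so the error is at least $s/2$. ∎

Call a time $t$ *active* if $\alpha_t>0$. An *outcome* $\omega$ is a possible sequence of indices at the active times, and $\omega|t$ is its restriction to the active times up to $t$.

**Lemma 8.** *Let $p_t\ge0$ be numbers indexed by the active times, with $\sum_tp_t^2\le1$. Assign to each outcome a set $A(\omega)\subseteq[n]$ of size $m$, and suppose that $A(\omega)$ is determined by $\omega|t$ whenever $p_t>0$. If $A$ is the set assigned to the realized outcome, then*
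$$\varepsilon\ge\frac mn\sum_tp_t\Big(\beta_t-p_t\sum_{r>t}\beta_r\,\mathbb P(i_r\in A)\Big).$$

*Proof.* *The instance.* Use one coordinate for every prefix $h=\omega|t$, where $t$ is active. Let $\mathcal W$ be the nonpositive orthant and let $x_1=0$. Define $f_i=\phi+\psi_i$, where
$$\phi(x)=\max\{0,\max_hx(h)\},\qquad\psi_i(x)=\max_{\omega:\,i\in A(\omega)}\ \sum_tp_t\max\{0,-x(\omega|t)\}.$$
An empty maximum is zero. Both $\phi$ and $\psi_i$ are convex, nonnegative, $1$-Lipschitz and zero at the origin. Assumptions 1 and 2 therefore hold with $x^*=0$.

*The subgradients.* Given $i$ and $x\in\mathcal W$, let $h$ be a longest prefix with $x(h)<0$, or the empty sequence if $x=0$. If appending $i$ to $h$ gives a valid prefix $h'$, then $x(h')=0$, and we select the unit vector $e_{h'}\in\partial\phi(x)$. Otherwise we select $0$. For $\psi_i$, we take a maximizing $\omega$ and select
$$-\sum_tp_t\,\mathbf 1\{x(\omega|t)<0\}\,e_{\omega|t}.$$
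Ties are broken by a fixed rule, so the selection depends only on $(i,x)$.

*The trajectory.* Let $h_t$ be the realized prefix at an active time $t$. By induction, $x_{t+1}$ is supported on prefixes of $h_t$, and $x_{t+1}(h_t)=-\alpha_t$. Indeed, the longest negative coordinate identifies the previous prefix, so $\phi$ contributes $e_{h_t}$. The term $\psi_{i_t}$ affects only coordinates that are already negative.

At a later time $r$, the coordinate $h_t$ increases by at most $\alpha_rp_t$, since projection onto $\mathcal W$ never increases a coordinate. If $i_r\notin A$, it does not increase at all. In that case every $\omega$ in the definition of $\psi_{i_r}$ has $A(\omega)\ne A$, so $\omega|t\ne h_t$ whenever $p_t>0$. Averaging the iterates with the weights $w$ gives
$$-\hat x(h_t)\ge\beta_t-p_t\sum_{r>t}\beta_r\mathbf 1\{i_r\in A\}.$$

For each of the $m$ indices $i\in A$, the realized outcome is a candidate in $\psi_i(\hat x)$. Hence $F(\hat x)\ge\frac mn\sum_tp_t(-\hat x(h_t))$. Taking expectations proves the lemma. ∎

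**Lemma 9.** *For every epoch $k$,*
$$\sum_{t>(k-1)n}\beta_t^2\le4\varepsilon B_k,\tag{17}$$
$$B_k\le2B_{k+1}+22\,\varepsilon n^{2/3}+14\sqrt{\varepsilon nB_{k+1}} .\tag{18}$$

*Proof.* We may assume $B_k>0$. Apply Lemma 8 with $A=[n]$, with $p_t=\beta_t/(2B_k)$ for $t>(k-1)n$, and with $p_t=0$ otherwise. This gives (17).

Next fix $1\le m<n$. Let $J$ be the set of active times in epoch $k$ other than the first $m$, and put $Q_m=\sum_{t\in J}\beta_t^2$. Suppose $Q_m>0$, and let $A$ be the set of indices drawn at those first $m$ active times. No later index of epoch $k$ lies in $A$. Each index in a later epoch lies in $A$ with probability $m/n$. Apply Lemma 8 with
$$p_t=\theta\beta_t\mathbf 1\{t\in J\},\qquad\theta=\min\Big\{\frac1{\sqrt{Q_m}},\ \frac n{2mB_{k+1}}\Big\}.$$
It gives $\varepsilon\ge\frac m{2n}\theta Q_m$. Whichever term attains the minimum,
$$\sqrt{Q_m}\le\frac{2\varepsilon n}m+2\sqrt{\varepsilon B_{k+1}} .\tag{19}$$
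This also holds trivially if $Q_m=0$.

Let $m_0=\lceil n^{2/3}\rceil\le2n^{2/3}$. Split the active times of epoch $k$ into the first $m_0$ and the blocks with ranks in $(m,2m]$, for $m=m_0,2m_0,4m_0,\dots$ below $n$. By Cauchy–Schwarz and (17), the first group contributes at most
$$\sqrt{4m_0\varepsilon B_k}\le\frac{B_k}2+4\varepsilon n^{2/3}$$
to $B_k-B_{k+1}$. By (19), the block $(m,2m]$ contributes at most
$$\sqrt{mQ_m}\le\frac{2\varepsilon n}{\sqrt m}+2\sqrt{m\varepsilon B_{k+1}} .$$
These are geometric series, with total at most $7\varepsilon n^{2/3}+7\sqrt{\varepsilon nB_{k+1}}$. Adding the contributions and rearranging gives (18). ∎

### Proof of Theorem 6

*Lower bound.* The claimed rate is at most a constant, so we may assume $\varepsilon<1/2$. Lemma 7 then gives $\varepsilon>0$ and $B_1\ge1/(4\varepsilon)$.

For $1\le j\le\min\{K,\ell\}$, set
$$\theta_j=n^{-1/(3\cdot2^{j-1})},\qquad r_j=\frac{B_{K+1-j}}{\varepsilon n\theta_j}.$$
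Note that $\theta_{j-1}=\theta_j^2$ and $n^{-1/3}\le\theta_j\le1$. By (18), $r_1\le22$ and
$$r_j\le2\theta_jr_{j-1}+22+14\sqrt{r_{j-1}}\le\big(2\theta_j+\tfrac14\big)r_{j-1}+218 .$$
Since $\log_2n>2^{\ell-1}$, we have $\theta_j\le2^{-2^{\ell-j}/3}$, which is below $1/8$ for $j\le\ell-4$. Thus $r_j\le436$ in that range. At most four indices remain, and at each of them $r_j\le\frac94r_{j-1}+218$. Hence $r_j\le C$ for all $j\le\min\{K,\ell\}$, where $C$ is a universal constant.

If $K\le\ell$, then $1/(4\varepsilon)\le B_1\le C\varepsilon n\theta_K$. This gives $\varepsilon\ge n^{1/(3\cdot2^K)}/\sqrt{4Cn}$.

If $K>\ell$, put $L=K-\ell$, so that $B_{L+1}\le C\varepsilon n$. By Cauchy–Schwarz and (17),
$$B_1-B_{L+1}\le\sqrt{4nL\varepsilon B_1}\le\frac{B_1}2+2\varepsilon nL .$$
Therefore $1/(4\varepsilon)\le B_1\le(2C+4)\varepsilon nL$, and $\varepsilon=\Omega(1/\sqrt{nL})$. In this case $1\le n^{1/(3\cdot2^K)}\le2$, so this is the claimed bound.

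*Upper bound.* For $K>\ell$, apply Theorem 1. For $K\le\ell$, normalize $G=1$, put $q=n^{1/(3\cdot2^{K-1})}$, and use
$$\eta_{j+1}=\gamma\,2^{-j}q^{\,1-2^j}\qquad(0\le j<K)$$
with a shortened last epoch. Then $S_1\ge\gamma$, $\ \eta_{j+1}^2/\eta_{j+2}=2^{1-j}q\gamma$ and $n^{1/3}\eta_K\le q\gamma$. Lemma 6 bounds the expected error by $D^2/(n\gamma)+193q\gamma$. With $\gamma=D/\sqrt{nq}$, this is
$$O\big(D\sqrt{q/n}\big)=O\left(\frac{D\,n^{1/(3\cdot2^K)}}{\sqrt n}\right).\qquad∎$$
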